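\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\renewcommand{\baselinestretch}{1.15}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\brf}{\llbracket\mathbf{f}\rrbracket}
\newcommand{\wt}{\widetilde}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator*{\slim}{s-lim}

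\title{\bf Infinite Tensor Products of $C_0(\R)$ as Function Algebras:\\
A Short Proof of the Grundling--Neeb Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Grundling and Neeb built an infinite tensor product $\cL_\cV$ of copies of
$C_0(\R)$. Their main theorem says that a distinguished class of its
representations corresponds bijectively to the continuous unitary
representations of $\R^{(\N)}$, and consists exactly of the representations
which are normal for the defining one. We give a short proof. The algebra is
realized by bounded functions on $\R^\N$, on which setting all but $n$
coordinates equal to zero is a $*$-homomorphism. The inverse of the bijection is
then a limit of functional calculi in finitely many variables. The original
paper describes the distinguished class in two ways. We use the description on
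which its proof rests, and show by an example that the theorem fails for the
other.
\end{abstract}

\medskip
\noindent{\bf Mathematics Classification:} 22D25, 46L06, 43A35.

\section{Introduction}

The continuous unitary representations of a locally compact group can be read
off from a single C*-algebra. Its construction needs a Haar measure, and so it
is unavailable even for the group $\R^{(\N)}$ of finitely supported real
sequences. Host algebras \cite{Gr05} are intended as a substitute. One looks for
a C*-algebra $\cL$ and a homomorphism $\eta$ from the group to the unitary
multipliers of $\cL$, such that pulling back along $\eta$ identifies the
representations of $\cL$ with continuous representations of the group.

For $\R^{(\N)}$ the natural candidate is an infinite tensor product of the
algebras $C^*(\R)\cong C_0(\R)$. Blackadar's product of nonunital
algebras \cite{Bla} is stabilized by projections, which are lacking here.
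Grundling and Neeb \cite{GN} stabilized instead by a semigroup $\cV$ of cutoff
functions, and obtained a C*-algebra $\cL_\cV$. Their main result
\cite[Theorem~6.4]{GN} states that $\eta$ is strictly continuous, that the
pullback $\eta^*$ maps a class $\Rep_0$ of representations of $\cL_\cV$
bijectively onto all continuous unitary representations of $\R^{(\N)}$, and that
$\Rep_0$ is the class of normal representations. Their proof, the only one known
to us, starts from the structure theory of infinite algebraic tensor products.
It then analyzes the norms and representations of a family of subalgebras
$\cL[\bff]$, and finally assembles these.

We avoid these stages by regarding an elementary tensor
$L_1\otimes L_2\otimes\cdots$ as the function $y\mapsto\prod_kL_k(y_k)$ on
$\R^\N$. Two observations then suffice.
\begin{itemize}
\item Every cutoff equals $1$ at the origin. So, for large $n$, the partial
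product $L_1\cdots L_n$ is obtained by setting $y_k=0$ for $k>n$. This
truncation is defined on \emph{all} bounded functions and is a
$*$-homomorphism. Representations built from it are automatically well defined,
multiplicative and contractive, on the whole algebra at once.
\item A tensor is the product of its truncation and its tail. The operators
which define $\Rep_0$ are limits of tails, so the bijection follows by applying
a representation to this identity.
\end{itemize}
The only harmonic analysis we need is the fact that $C_0(\R^n)$ is the group
algebra of $\R^n$. We use no result of \cite{GN}, and neither the
Bochner--Minlos theorem nor Kolmogorov's extension theorem.

Several ideas below do come from \cite{GN}: strong limits of partial products,
the factorization through an excess operator (Proposition~5.6 there), the choice
of cutoffs with summable errors (proofs of Theorems~5.11 and~6.4 there), and the
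description of characters by infinite products (end of Section~5 there).
Algebras of functions are also discussed as hosts for abelian groups in
\cite[Examples~2.15]{Ne08}. Our contribution is to take the functions and their
truncations as the starting point. One correction is needed along the way: the
two descriptions of $\Rep_0$ in \cite{GN} are not equivalent, and the theorem
holds only for the one used in its proof (Remark~\ref{TwoDefs}). All references
to \cite{GN} are to its arXiv version.

Section~\ref{Defs} fixes notation and recalls the definition of $\cL_\cV$.
Section~\ref{Fun} sets up the function algebra, and Section~\ref{Host} proves
the theorem. Section~\ref{Spec}, on which the proof does not depend, contains
the example separating the two descriptions, answers a question of \cite{GN} on
the spectrum, and recovers the Bochner--Minlos decomposition.

\section{Definitions and notation}
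\label{Defs}

The following conventions hold throughout.
\begin{itemize}
\item We put $G:=\R^{(\N)}$ and $Y:=\R^\N$, and
$e_x(y):=\exp(i\sum_kx_ky_k)$ for $x\in G$, $y\in Y$. The group $G$ has the
inductive limit topology, so a map on $G$ is continuous if it is continuous on
each $\R^n$. Its continuous characters are the maps $x\mapsto e_x(y)$. The
strongly continuous unitary representations of $G$ on $\cH$ form the set
$\Rep(G,\cH)$. We write $(U_u,\cH_u)$ for the direct sum of the cyclic ones,
with one summand for each equivalence class.

\item $\Rep(\cA,\cH)$ is the set of non-degenerate representations of a
C*-algebra $\cA$ on $\cH$. Each such $\pi$ has a strict extension
$\wt\pi\colon M(\cA)\to\pi(\cA)''$ to the multiplier algebra, characterized by
$\wt\pi(B)\pi(A)=\pi(BA)$ for $A\in\cA$. On bounded sets it is continuous from
the strict to the strong topology. We freely use that bounded monotone sequences
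of selfadjoint operators converge strongly, and that multiplication is jointly
strongly continuous on bounded sets.

\item A function on $\R^n$ is regarded as a function of the first $n$
coordinates of $Y$. Thus $\cC:=\bigcup_nC_b(\R^n)$ is a $*$-subalgebra of
$\ell^\infty(Y)$. The $k$th entry $L_k$ of a sequence of functions on $\R$ is
always regarded as a function of $y_k$.

\item We use $C^*(\R^n)\cong C_0(\R^n)$ in the following form
(cf.\ \cite[Sects.~13.3, 13.9]{Dix}).
\begin{itemize}
\item[(F)] \emph{For each continuous unitary representation $U$ of $\R^n$ there
is exactly one $*$-representation $h\mapsto U[h]$ of $C_b(\R^n)$ which is
non-degenerate on $C_0(\R^n)$ and satisfies $U[e_x]=U(x)$. An operator which
intertwines $U$ and $U'$ also intertwines $U[h]$ and $U'[h]$.}
\end{itemize}
If $S\subset\{1,\dots,n\}$, then $C_0(\R^S)C_0(\R^n)$ is dense in $C_0(\R^n)$.
By uniqueness, $U[\,\cdot\,]$ therefore restricts on $C_b(\R^S)$ to the
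representation belonging to $U|_{\R^S}$. In particular each $U\in\Rep(G,\cH)$
gives one $*$-homomorphism $h\mapsto U[h]$ on all of $\cC$.

\item The cutoffs are the elements of $\cV:=\bigcup_{n\ge1}V_n$, where $V_n$
consists of the continuous $f\colon\R\to[0,1]$ which equal $1$ on $[-n,n]$ and
vanish outside $[-n-1,n+1]$. The set $\cV$ is closed under products and contains
an approximate identity of $C_0(\R)$. Sequences $\bff=(f_k)\in\cV^\N$ are
multiplied entrywise.
\end{itemize}

\begin{defn}[{\cite[Definition~6.2]{GN}}]
\label{DefLV}
Call a sequence $(L_k)$ in $C_0(\R)$ \emph{admissible} if $L_k\in\cV$ for all
but finitely many $k$. The algebra $\cL_\cV\subset B(\cH_u)$ is the closed
linear span of the operators
\begin{equation}
\label{Tensor}
L_1\otimes L_2\otimes\cdots:=\slim_{n\to\infty}U_u[L_1]\cdots U_u[L_n],
\qquad (L_k)\ \text{admissible}.
\end{equation}
For $x\in G$, the multiplier $\eta(x)$ replaces each $L_k$ by
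$e^{ix_ky_k}L_k$. For $\pi\in\Rep(\cL_\cV,\cH)$ one puts
$\eta^*\pi:=\wt\pi\circ\eta$.
\end{defn}

That this definition makes sense will be part of Lemma~\ref{Iso}.

\section{Infinite tensor products as functions}
\label{Fun}

For $\bff\in\cV^\N$ and $m\ge0$ define the \emph{tail}
\[
t_m^{\bff}\colon Y\to[0,1],\qquad t_m^{\bff}(y):=\prod_{k>m}f_k(y_k).
\]
Then $t_m^{\bff}t_m^{\bg}=t_m^{\bff\bg}$, and
$t_m^{\bff}=f_{m+1}\cdots f_n\,t_n^{\bff}$ for $n\ge m$.

\begin{defn}
A \emph{basic function of type $\bff$} is a function $h\,t_m^{\bff}$ with
$m\ge1$ and $h\in C_c(\R^m)$. Let $\cL\subset\ell^\infty(Y)$ be the closed span
of the basic functions of all types. Let $\cB\subset\ell^\infty(Y)$ be the
C*-algebra generated by $\cC$ and all tails.
\end{defn}

In a basic function the index $m$ can be increased at will, by absorbing factors
$f_k$ into $h$. Hence the product of a basic function with a tail, or with an
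element of $\cC$, is again basic. So $\cL$ is a closed $*$-ideal of $\cB$, and
$\cB$ acts on it by multipliers. We put $\eta(x):=e_x\in\cB$.

The \emph{truncations} are the $*$-endomorphisms of $\ell^\infty(Y)$ given by
\[
(\tau_nB)(y):=B(y_1,\dots,y_n,0,0,\dots).
\]
Since $f_k(0)=1$, we have $\tau_nt_m^{\bff}=f_{m+1}\cdots f_n$, an empty product
being $1$. Thus $\tau_n$ maps the generators of $\cB$, and hence all of $\cB$,
into $C_b(\R^n)$. Moreover, for a basic function $A=h\,t_m^{\bff}$,
\begin{equation}
\label{Split}
A=(\tau_nA)\,t_n^{\bff}\qquad\text{for all } n\ge m.
\end{equation}

We first pass from the group to the algebra.

\begin{lem}
\label{Build}
Let $U\in\Rep(G,\cH)$.
\begin{itemize}
\item[\rm(i)] The limit $\sigma^U(B):=\slim_nU[\tau_nB]$ exists for all
$B\in\cB$. It defines a $*$-representation of $\cB$, with $\sigma^U(h)=U[h]$ for
$h\in\cC$.
\item[\rm(ii)] The restriction $\pi^U$ of $\sigma^U$ to $\cL$ is non-degenerate.
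Its strict extension agrees with $\sigma^U$ on $\cB$, and $\eta^*\pi^U=U$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The maps $B\mapsto U[\tau_nB]$ are $*$-homomorphisms, hence contractions. So
the elements $B$ for which $U[\tau_nB]$ and $U[\tau_nB^*]$ both converge
strongly form a C*-subalgebra of $\cB$, on which the limit is a
$*$-homomorphism. This subalgebra contains every $h\in\cC$, as $\tau_nh=h$ for
large $n$. It contains every tail, as $\tau_nt_m^{\bff}$ is positive and
decreases with $n$. Hence it is $\cB$.

(ii) Let $\xi\in\cH$ and $\varepsilon>0$. As $\cV$ contains an approximate
identity, we can choose $f_k\in\cV$ with
$\|\xi-U[f_k]\xi\|\le2^{-k}\varepsilon$. The $U[f_k]$ are contractions, so
telescoping the product $U[f_{m+1}]\cdots U[f_n]$ and letting $n\to\infty$ gives
\begin{equation}
\label{Tele}
\|\xi-\sigma^U(t_m^{\bff})\xi\|\le\sum_{k>m}\|\xi-U[f_k]\xi\|
\le2^{-m}\varepsilon .
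\end{equation}
Since $t_0^{\bff}=f_1t_1^{\bff}\in\cL$, the case $m=0$ shows that $\pi^U$ is
non-degenerate. The relation $\sigma^U(B)\pi^U(A)=\pi^U(BA)$ now identifies
$\sigma^U$ with the strict extension, and $\sigma^U(e_x)=U[e_x]=U(x)$.
\end{proof}

\begin{lem}
\label{Iso}
The representation $\pi_u:=\pi^{U_u}$ is an isomorphism of $\cL$ onto $\cL_\cV$,
under which the two maps $\eta$ correspond.
\end{lem}

\begin{proof}
By the Stone--Weierstrass theorem, $\cL$ is also the closed span of the
functions $\prod_kL_k$ with $(L_k)$ admissible. For large $n$ we have
$\tau_n(\prod_kL_k)=L_1\cdots L_n$. So the limit \eqref{Tensor} exists and equals
$\pi_u(\prod_kL_k)$. For each $y\in Y$ the character $x\mapsto e_x(y)$ is a
summand of $U_u$. On this summand $U_u[h]$ is the scalar $h(y)$, so $\pi_u(A)$ is
the scalar $\lim_n(\tau_nA)(y)=A(y)$ for basic $A$, and hence it is $A(y)$ for all
$A\in\cL$. Thus $\pi_u$ is injective, hence isometric, and its range is
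$\cL_\cV$. Finally, multiplying $\prod_kL_k$ by $e_x$ multiplies each $L_k$ by
$e^{ix_ky_k}$.
\end{proof}

From now on we identify $\cL_\cV$ with $\cL$. The tail $t_m^{\bff}$ is then the
multiplier $\1\otimes\cdots\otimes\1\otimes f_{m+1}\otimes f_{m+2}\otimes\cdots$.
Next we pass from the algebra to the group.

\begin{lem}
\label{Back}
\begin{itemize}
\item[\rm(i)] The map $\eta\colon G\to M(\cL)$ is strictly continuous.
\item[\rm(ii)] If $\pi\in\Rep(\cL,\cH)$, then $U:=\eta^*\pi$ lies in
$\Rep(G,\cH)$, and $\wt\pi(h)=U[h]$ for all $h\in\cC$.
\end{itemize}
\end{lem}

\begin{proof}
A basic function $A$ vanishes outside some box $\prod_k[-r_k,r_k]$.

(i) We have $\|(e_x-e_{x'})A\|\le\|A\|\sum_kr_k|x_k-x_k'|$, so $x\mapsto e_xA$ is
norm continuous on $G$. As $\|e_x\|=1$, this extends to all $A\in\cL$.

(ii) By (i), $U$ is continuous. If $g\in C_c(\R^n)$ equals $1$ on
$\prod_{k\le n}[-r_k,r_k]$, then $gA=A$. Hence $\wt\pi$ is non-degenerate on
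$C_0(\R^n)$, and the uniqueness in (F) gives $\wt\pi(h)=U[h]$ on $C_b(\R^n)$.
\end{proof}

\section{Hosting the continuous representations of $\R^{(\N)}$}
\label{Host}

For $\pi\in\Rep(\cL,\cH)$ and $\bff\in\cV^\N$, define as in \cite{GN}
\[
Q_{\bff}(\pi):=\slim_{m\to\infty}\wt\pi(t_m^{\bff}),\qquad
P_\pi[\bff]:=\slim_{m\to\infty}\,\slim_{n\to\infty}\wt\pi(f_{m+1}\cdots f_n).
\]
All three limits are monotone limits of positive contractions. The operator
$Q_{\bff}(\pi)$ is called the \emph{excess}. We write $\brf$ for the closed span
of the basic functions of type $\bff$, and $\cL[\bff]$ for the C*-algebra it
generates.

\begin{defn}
\label{Rep0}
$\Rep_0(\cL,\cH)$ is the set of $\pi\in\Rep(\cL,\cH)$ with
$Q_{\bff}(\pi)=P_\pi[\bff]$ for all $\bff\in\cV^\N$. A representation $\pi$ is
\emph{normal with respect to $\pi_u$} if $\pi=\Phi\circ\pi_u$ for a normal
$*$-homomorphism $\Phi\colon\pi_u(\cL)''\to B(\cH)$. (Equivalently,
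$\pi\circ\pi_u^{-1}$ is $\sigma$-strongly continuous;
cf.\ \cite[Sect.~10.1]{KR}.)
\end{defn}

\begin{rem}
\label{TwoDefs}
Definition~6.3 of \cite{GN} asks that each $Q_{\bff}(\pi)$ be the identity on the
essential subspace of $\pi|_{\cL[\bff]}$. The lines following it assert that this
forces $Q_{\bff}(\pi)=P_\pi[\bff]$, and this equation is the hypothesis used in
the proof of \cite[Theorem~6.4(ii)]{GN}. The first condition is in fact strictly
weaker, and with it parts (ii) and (iv) of the theorem are false
(Example~\ref{Counter}). We have therefore taken the equation as the definition.
Part (iv) shows that no other class is possible.
\end{rem}

\begin{teo}[{\cite[Theorem~6.4]{GN}}]
\label{Main}
For every Hilbert space $\cH$ the following hold.
\begin{itemize}
\item[\rm(i)] $\eta\colon G\to M(\cL)$ is strictly continuous.
\item[\rm(ii)] $\eta^*$ is injective on $\Rep_0(\cL,\cH)$.
\item[\rm(iii)] $\eta^*\big(\Rep(\cL,\cH)\big)=\eta^*\big(\Rep_0(\cL,\cH)\big)
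=\Rep(G,\cH)$.
\item[\rm(iv)] A representation $\pi\in\Rep(\cL,\cH)$ lies in $\Rep_0(\cL,\cH)$
if and only if it is normal with respect to $\pi_u$.
\end{itemize}
The inverse of $\eta^*$ on $\Rep_0(\cL,\cH)$ is the map $U\mapsto\pi^U$.
\end{teo}

\begin{proof}
(i) is Lemma~\ref{Back}(i).

(ii), (iii) Let $\pi\in\Rep(\cL,\cH)$ and $U:=\eta^*\pi\in\Rep(G,\cH)$. By
Lemma~\ref{Back}(ii), the inner limit in the definition of $P_\pi[\bff]$ is
$\sigma^U(t_m^{\bff})$. Hence
\begin{equation}
\label{PQ}
P_\pi[\bff]=Q_{\bff}(\pi^U).
\end{equation}
For a basic function $A$ of type $\bff$, applying $\wt\pi$ to \eqref{Split} gives
$\pi(A)=U[\tau_nA]\,\wt\pi(t_n^{\bff})$ for large $n$. Letting $n\to\infty$, we
obtain
\begin{equation}
\label{Factor}
\pi(A)=\pi^U(A)\,Q_{\bff}(\pi)\qquad\text{for all } A\in\brf .
\end{equation}
As $\eta^*\pi^U=U$, this also holds with $\pi^U$ in place of $\pi$. So if
$Q_{\bff}(\pi)=Q_{\bff}(\pi^U)$ for all $\bff$, then $\pi$ and $\pi^U$ agree on
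every $\brf$, and thus $\pi=\pi^U$. The converse is trivial. In view of
\eqref{PQ},
\[
\pi\in\Rep_0(\cL,\cH)\quad\Longleftrightarrow\quad\pi=\pi^{\eta^*\pi}.
\]
Since $\eta^*\pi^U=U$ for \emph{every} $U\in\Rep(G,\cH)$, the map
$U\mapsto\pi^U$ is a bijection from $\Rep(G,\cH)$ onto $\Rep_0(\cL,\cH)$ with
inverse $\eta^*$.

(iv) Let $\pi=\pi^U$. The representation $U$ is a direct sum of cyclic ones, each
equivalent to a summand of $U_u$. So for some Hilbert space $\cK$ there is an
isometry $W\colon\cH\to\cH_u\otimes\cK$ intertwining $U$ and $U_u\otimes\1$. By
(F) it intertwines $U[\tau_nA]$ and $U_u[\tau_nA]\otimes\1$, and hence
$\pi^U(A)$ and $\pi_u(A)\otimes\1$. Thus $WW^*$ commutes with
$\pi_u(\cL)''\otimes\1$, and $\Phi(T):=W^*(T\otimes\1)W$ is a normal
$*$-homomorphism with $\Phi\circ\pi_u=\pi$.

Conversely, let $\pi=\Phi\circ\pi_u$ with $\Phi$ normal. From
$\Phi(\wt\pi_u(B))\pi(A)=\pi(BA)$ we get $\wt\pi=\Phi\circ\wt\pi_u$. Now $\Phi$
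preserves bounded monotone limits, and $\pi_u=\pi^{U_u}\in\Rep_0(\cL,\cH_u)$.
Therefore
\[
Q_{\bff}(\pi)=\Phi\big(Q_{\bff}(\pi_u)\big)=\Phi\big(P_{\pi_u}[\bff]\big)
=P_\pi[\bff].\qedhere
\]
\end{proof}

Equation \eqref{Factor} also accounts for the representations outside $\Rep_0$.
Let $\rho$ be the universal representation of the C*-algebra $\cL$, and put
$\cQ:=\{Q_{\bff}(\rho)\mid\bff\in\cV^\N\}$.

\begin{pro}[{\cite[Proposition~6.5]{GN}}]
Let $\pi\in\Rep(\cL,\cH)$.
\begin{itemize}
\item[\rm(i)] $Q_{\bff}(\pi)Q_{\bg}(\pi)=Q_{\bff\bg}(\pi)$, and $Q_{\bff}(\pi)$
does not change when finitely many entries of $\bff$ are altered. In particular
$\cQ$ is a semigroup.
\item[\rm(ii)] The map $\gamma\colon Q_{\bff}(\rho)\mapsto Q_{\bff}(\pi)$ is a
well-defined homomorphism from $\cQ$ to the positive contractions in $\pi(\cL)'$.
There is a $\pi_0\in\Rep_0(\cL,\cH)$ with
$\pi(A)=\pi_0(A)\,\gamma(Q_{\bff}(\rho))$ for all $\bff$ and all $A\in\brf$.
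\end{itemize}
\end{pro}

\begin{proof}
(i) We have $t_m^{\bff}t_m^{\bg}=t_m^{\bff\bg}$, and $t_m^{\bff}$ does not involve
$f_1,\dots,f_m$.

(ii) By the universal property of $\rho$ we have $\pi=\Psi\circ\rho$, with $\Psi$
a normal $*$-homomorphism on $\rho(\cL)''$ \cite[Theorem~10.1.12]{KR}. As in the
last proof, $Q_{\bff}(\pi)=\Psi(Q_{\bff}(\rho))$, so $\gamma=\Psi|_{\cQ}$. Its
values lie in $\pi(\cL)''\subset\pi(\cL)'$. Take $\pi_0:=\pi^{\eta^*\pi}$ and use
\eqref{Factor}.
\end{proof}

\section{Pure states and the spectrum}
\label{Spec}

Let $X$ be the spectrum of $\cL$, and $X_0:=X\cap\Rep_0(\cL,\C)$. By
Theorem~\ref{Main} and the proof of Lemma~\ref{Iso}, $X_0$ consists of the point
evaluations $\ev_y$, $y\in Y$. Other characters are easy to produce. Fix a free
ultrafilter $\mathfrak u$ on $\N$. Given a real sequence $s=(s_j)$, let
$y^{(j)}\in Y$ have $j$th entry $s_j$ and all other entries zero. Then
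$\chi_s(B):=\lim_{j\to\mathfrak u}B(y^{(j)})$ is a character of $\cB$, with
\[
\chi_s(h)=h(0)\quad(h\in\cC),\qquad
\chi_s(t_m^{\bff})=q_s(\bff):=\lim_{j\to\mathfrak u}f_j(s_j)\quad(m\ge0).
\]
We can choose $\bff$ with $f_j(s_j)=1$ for all $j$, so $\chi_s$ is nonzero on
$\cL$. As an element of $X$ it satisfies
\[
\eta^*\chi_s=1=\eta^*\ev_0,\qquad Q_{\bff}(\chi_s)=q_s(\bff),\qquad
P_{\chi_s}[\bff]=1 .
\]

\begin{exa}
\label{Counter}
Let $\Rep_0'$ be the class defined by the first condition in
Remark~\ref{TwoDefs}. If $\pi\in\Rep_0$, then \eqref{Factor} gives
$Q_{\bff}(\pi)\pi(A)=\pi(A)$ on $\brf$, hence on $\cL[\bff]$. So
$\Rep_0\subset\Rep_0'$. In particular part (iii) of Theorem~\ref{Main}, and the
``if'' half of part (iv), also hold for $\Rep_0'$.

Now take $s_j=j$. At an integer every function in $\cV$ takes the value $0$ or
$1$, so $q_s(\bff)\in\{0,1\}$ for all $\bff$. If $q_s(\bff)=1$, the excess is
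$1$. If $q_s(\bff)=0$, then $\chi_s$ vanishes on $\cL[\bff]$ and the essential
subspace is $\{0\}$. Hence $\chi_s\in\Rep_0'$. However, $q_s(\bff)=0$ for a
constant sequence $\bff$, so $\chi_s\notin\Rep_0$. Thus $\chi_s$ is not normal,
and $\chi_s$ and $\ev_0$ are distinct members of $\Rep_0'$ with the same image
under $\eta^*$.
\end{exa}

In \cite[Sect.~7]{GN} it is asked whether $X_0$ is locally compact.

\begin{pro}
\label{NotLC}
$X_0$ is not locally compact in the relative topology of $X$.
\end{pro}

\begin{proof}
Point evaluations separate the elements of $\cL$, so $X_0$ is dense in $X$. A
dense locally compact subspace of a Hausdorff space is open, so it suffices to
show that $\ev_0$ is not an interior point of $X_0$. Any neighbourhood of $\ev_0$
contains all characters which agree with $\ev_0$ on some finite set of basic
functions, say of types $\bff^1,\dots,\bff^r$. All cutoffs are continuous and
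equal to $1$ at the point $1$. So there are $s_j\in(1,2)$ with
$f_j^i(s_j)>1-1/j$ for all $i\le r$. Then $q_s(\bff^i)=1$, and $\chi_s$ lies in
the neighbourhood. Choosing $g_j\in V_1$ with $g_j(s_j)=\frac12$, we get
$Q_{\bg}(\chi_s)=\frac12$. Hence $\chi_s\notin X_0$.
\end{proof}

Finally we recover the Bochner--Minlos measure from a decomposition into pure
states. Note that $\cL[\bff]$ is the closed span of the basic functions of types
$\bff^\ell$, $\ell\ge1$. Indeed
$h\,t_m^{\bff^\ell}=(h\,t_m^{\bff})(g\,t_m^{\bff})^{\ell-1}$ if $g\in C_c(\R^m)$
equals $1$ on the support of $h$. So $\cC$ and the tails $t_m^{\bff}$ act on
$\cL[\bff]$ by multipliers, and Lemma~\ref{Back} holds for $\cL[\bff]$ with the
same proof. In particular each character $\varphi$ of $\cL[\bff]$ determines a
point $p(\varphi)\in Y$ by $\wt\varphi(e_x)=e_x(p(\varphi))$.

\begin{pro}[{\cite[Theorem~5.11]{GN}}]
Let $\omega$ be a continuous positive definite function on $G$ with
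$\omega(0)=1$. For a suitable $\bff\in\cV^\N$ there is a unique state $\omega_0$
of $\cL[\bff]$ with $\wt\omega_0\circ\eta=\omega$ and
$\lim_m\wt\omega_0(t_m^{\bff})=1$. If $\nu$ is its Riesz measure on the spectrum
of $\cL[\bff]$, then $\omega(x)=\int_Ye_x\,d(p_*\nu)$ for all $x\in G$.
\end{pro}

\begin{proof}
Write $\omega(x)=\langle\xi,U(x)\xi\rangle$ with $\xi$ cyclic, and choose $\bff$
as in \eqref{Tele}, so that $\sigma^U(t_m^{\bff})\xi\to\xi$. Since
$g\,t_m^{\bff}\in\cL[\bff]$ for $g\in C_c(\R^m)$, and $U[\,\cdot\,]$ is
non-degenerate on $C_0(\R^m)$, the vector $\xi$ lies in the closure of
$\pi^U(\cL[\bff])\xi$. Its vector state has the required properties.

For any state $\omega_0$ with these properties, Lemma~\ref{Back}(ii) for its GNS
representation, together with (F), gives
$\wt\omega_0(h)=\langle\xi,U[h]\xi\rangle$ on $\cC$. If $A$ is basic of type
$\bff^\ell$, then by \eqref{Split}
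\[
|\omega_0(A)-\wt\omega_0(\tau_nA)|\le\ell\,\|A\|\,\wt\omega_0(1-t_n^{\bff})
\longrightarrow0 .
\]
This proves uniqueness. With $\delta_k$ the $k$th basis vector of $G$, the
coordinate $p(\varphi)_k=\lim_nn\operatorname{Im}\wt\varphi(e_{\delta_k/n})$ is a
pointwise limit of continuous functions of $\varphi$. So $p$ is Borel, and
$\omega(x)=\int\wt\varphi(e_x)\,d\nu(\varphi)=\int_Ye_x\,d(p_*\nu)$.
\end{proof}

\section{Discussion}

The proof of Theorem~\ref{Main} consists of the three lemmas of
Section~\ref{Fun} and the identities \eqref{PQ} and \eqref{Factor}. Because we
work with functions, no associativity or direct sum decomposition of an
algebraic tensor product is needed, and there is no cross norm to identify.
Because the truncations are homomorphisms on the whole algebra, there is nothing
to prove first for the subalgebras $\cL[\bff]$, and nothing to assemble
afterwards. Of the cutoffs we used only that they form a semigroup of compactly
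supported functions with values in $[0,1]$, equal to $1$ at the origin and
containing an approximate identity.

Proposition~\ref{NotLC} shows that a full host algebra for $\R^{(\N)}$ cannot be
obtained by cutting the spectrum down to $X_0$ with its relative topology. We do
not address whether a full host algebra can be obtained in some other way.

\end{document}
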